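# A short proof of the law of large numbers for collision clusters of hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodineau, Gallagher, Saint-Raymond and Simonella proved that the empirical measure of collision clusters of a hard-sphere gas converges in the Boltzmann–Grad limit for short times. For smooth data they showed that the limit solves a coagulation equation. We give a short proof of both statements, with no expansion of the partition function, no quantitative recollision estimate and no cancellation argument. It computes one quantity: the probability that the gas avoids a given family of paths. It also removes the smoothness assumption and yields Lanford's theorem.

## 1. Introduction

Join two spheres of a gas if they collide during $[0,t]$. The connected components are the *$t$-clusters*.

**Known results.** Lanford [2] derived the Boltzmann equation from hard spheres for short times; see also [3]. Patterson, Simonella and Wagner [4] derived the limiting law of the clusters heuristically. The analogous problem for stochastic particle systems is treated in [5].

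For hard spheres, the rigorous result is Theorem IV.3 of Bodineau, Gallagher, Saint-Raymond and Simonella [1]. For a Lipschitz initial density with a Gaussian bound, the empirical measure of clusters converges in probability, for short times, to a measure given by a series over trees. If the initial density also has $d+1$ spatial derivatives with Gaussian bounds, the limit solves a coagulation equation.

The derivation of the Boltzmann equation has since been extended to long times [6] and to singular data [7]. The recent exposition [8] follows the cluster expansion of [1], and notes that this strategy is more complicated than Lanford's. I know of no other proof of the cluster theorem.

**What is new.** We prove that theorem, with the same limit, by making the following replacements.

| Task | In [1] | Here |
|---|---|---|
| Large clusters | Sum over ordered collision trees | One Gronwall inequality (Lemma 3) |
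| Dependence between clusters | Expansion over connected graphs, Penrose's inequality, counting trees by degrees | One contraction (Proposition 7) |
| Recollisions | Geometric estimates imported from [9] | Null sets (Lemma 4) |
| Concentration | Analyticity of exponential moments | The first two moments |
| Coagulation equation | Cancellations between signed trees, and a regularity lemma | Differentiating an exponential |

The statement is also stronger in two ways.

- The initial density need only be continuous. That the smoothness assumption can be dropped was stated as an expectation in [1].
- Test functions may grow exponentially, and the time is explicit and independent of them. In [1] the time is an unspecified small constant that depends on their growth.

The only result we use about hard spheres is that their flow is well defined almost everywhere and preserves Lebesgue measure. We do not reprove the analyticity of exponential moments, which in [1] also gives access to fluctuations and large deviations.

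**Credit.** Viewing the system as a gas of mutually avoiding clusters, described in collision coordinates, comes from [1]. The avoidance probability is computed in [4] under a chaos assumption. Lemma 6 is an identity of Georgii–Nguyen–Zessin type [11]. Equation (13) is a Mayer–Montroll equation, and weighted contraction arguments for such equations are classical [12]. Estimate (10) is a Kotecký–Preiss condition [13], whose link with rooted trees is explained in [14]. Exponential weights that decrease in time are used in [15]. Discarding recollisions by dominated convergence goes back to [2].

## 2. Setting and statement

Fix $d\ge2$ and let $\mathbb T=\mathbb R^d/\mathbb Z^d$, $0<\varepsilon<1/2$ and $\mu=\varepsilon^{1-d}$. Let $f^0$ be continuous on $\mathbb T\times\mathbb R^d$, with
$$0\le f^0(x,v)\le g(v):=C_0(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}.$$
Let $\kappa_0$ be the volume of the unit ball of $\mathbb R^{d-1}$, and set
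$$w(v)=1+\beta|v|^2,\quad \theta=\frac1{12},\quad \kappa=\frac{\kappa_0}{\sqrt\beta},\quad M=\int we^{3\theta w}g\,dv,\quad T=\frac{\theta}{\kappa M}.$$
Thus $T=c_d\sqrt\beta/C_0$, where $c_d>0$ depends only on $d$.

### Families and contacts

A *family* $G$ is a finite list of continuous, piecewise affine paths $x_i:[0,T]\to\mathbb T$, with right-continuous velocities $v_i$, such that $w(G):=\sum_i w(v_i(s))$ does not depend on $s$. Put
$$F(G)=\prod_i f^0(x_i(0),v_i(0)),\qquad \bar F(G)=\prod_i g(v_i(0)).$$
We write $G+y$ for the translate of $G$ by $y\in\mathbb T$. Two paths *meet* at time $s$ if their positions agree, and *touch* if their distance is at most $\varepsilon$. Two families meet or touch if a path of one meets or touches a path of the other.

A *contact* for a pair of families $(G,G')$ is a tuple $c=(i,j,s,\omega)$ with $i\in G$, $j\in G'$, $s\in(0,T]$ and $\omega\in\mathbb S^{d-1}$. Let $dc$ denote summation over $i,j$ and integration against $ds\,d\omega$. For $\varepsilon\ge0$ put
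$$y^\varepsilon(c)=x_i(s)+\varepsilon\omega-x_j(s),\qquad b(c)=\big((v_i(s)-v_j(s))\cdot\omega\big)_+ .$$
Since $\sqrt\beta\,|v-v_*|\le w(v)w(v_*)$, at every time $s$ we have
$$\sum_{i,j}\int b\,d\omega=\kappa_0\sum_{i,j}|v_i(s)-v_j(s)|\le\kappa\,w(G)\,w(G').\tag{1}$$

### The gas

A configuration is a finite set $Z\subset\mathbb T\times\mathbb R^d$. The measure $dZ=\sum_{n\ge 0}\frac1{n!}dz_1\cdots dz_n$ satisfies
$$\int\sum_{A\subset Z}\phi(A,Z\setminus A)\,dZ=\iint\phi(A,B)\,dA\,dB\qquad(\phi\ge0).\tag{2}$$
Let $\mathcal D$ be the set of configurations whose positions are at mutual distances greater than $\varepsilon$. The initial law of the gas is
$$\mathbb P(dZ)=\mathcal Z^{-1}\,\mathbf 1_{\mathcal D}(Z)\,\mu^{|Z|}\prod_{z\in Z}f^0(z)\,dZ ,$$
where $\mathcal Z$ normalizes. Spheres move freely until two are at relative position $\varepsilon\omega$. These two then scatter:
$$v'=v-((v-v_*)\cdot\omega)\,\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\,\omega.\tag{3}$$

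Call $Z\in\mathcal D$ *regular* if its motion on $[0,T]$ has finitely many collisions, all binary, non-grazing and at distinct times. Almost every $Z\in\mathcal D$ is regular, and the flow preserves $dZ$ (Alexander [10]; see [3, Ch. 4]). The condition of distinct times follows from the rest: at a rational time just before two disjoint pairs collide simultaneously, the configuration lies in a fixed null set.

We identify a regular configuration with the family given by its motion *in isolation*. For a $t$-cluster, this agrees on $[0,t]$ with its motion in the gas. Define
$$\Pi^\varepsilon_t(H)=\frac1\mu\sum_{t\text{-clusters }C}H(C).$$

A *test function* is a measurable function $H$ of families that does not depend on the order of the paths, is continuous under uniform convergence of positions and velocities, and satisfies $|H|\le C_He^{\theta w}$. This includes the test functions of [1], which satisfy $|H|\le Cw$. Functions of the paths on $[0,t]$ only, or of their free continuation after $t$, are special cases.

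### Limiting clusters

We define recursively the *histories* $\sigma$. Each has a size $|\sigma|$, a formation time $\tau(\sigma)$, a family $\sigma^0$ and a weight $J(\sigma)$. We also define a measure $d\sigma$.

- A history of size one is a velocity $v$. It has $\tau=0$, $J=1$ and $d\sigma=dv$, and $\sigma^0$ is the path $s\mapsto sv$.
- A larger history is $\sigma=(\sigma_1,\sigma_2,c)$, where $c=(i,j,s,\omega)$ is a contact for $(\sigma_1^0,\sigma_2^0)$ with $s>\max(\tau(\sigma_1),\tau(\sigma_2))$. Set
$$|\sigma|=|\sigma_1|+|\sigma_2|,\quad \tau(\sigma)=s,\quad J(\sigma)=J(\sigma_1)J(\sigma_2)b(c),\quad d\sigma=\tfrac12\,d\sigma_1\,d\sigma_2\,dc.$$
Up to time $s$, the family $\sigma^0$ is $\sigma_1^0\cup(\sigma_2^0+y^0(c))$. At time $s$ the particles $i,j$ scatter by (3). Afterwards all particles move freely.

Let $\Sigma_t=\{\sigma:\tau(\sigma)\le t\}$ and $\Xi_t=\mathbb T\times\Sigma_t$. A *limiting cluster* $\lambda=(y,\sigma)\in\Xi_t$ has root $y$ and family $\lambda^0=\sigma^0+y$. We write $d\lambda=dy\,d\sigma$, $J(\lambda)=J(\sigma)$, $F(\lambda)=F(\lambda^0)$, and so on.

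For a family $G$, define a positive measure $K_t(G,d\lambda)$ on $\Xi_t$ by
$$K_t\phi(G)=\int\phi(\lambda)K_t(G,d\lambda)=\int_{\Sigma_t}\int_{s\le t}(\phi FJ)(y^0(c),\sigma)\,b(c)\,dc\,d\sigma,\tag{4}$$
where $c$ runs over contacts for $(G,\sigma^0)$. The limit measure on $\Xi_t$ is $\Upsilon_t=p_tFJ\,d\lambda$, with
$$p_t(\lambda_1)=\sum_{m\ge1}\frac{(-1)^{m-1}}{(m-1)!}\sum_{\mathcal T}\int\prod_{a=2}^mK_t(\lambda^0_{\pi(a)},d\lambda_a).\tag{5}$$
Here $\mathcal T$ runs over trees on $\{1,\dots,m\}$ rooted at $1$, and $\pi(a)$ is the parent of $a$.

This is the measure $\Upsilon_t$ of [1]. A cluster of $n$ particles is listed there $n!$ times with weight $1/n!$, and here $2^{n-1}$ times with weight $2^{1-n}$. The two choices of root differ by a translation depending only on $\sigma$. So $FJ\,d\lambda$ is their measure $\nu_t^{(0)}$. They order the edges of $\mathcal T$ by contact time, and summing over these orders gives (5).

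**Theorem.** *Let $t\le T$ and let $H$ be a test function.*

**(a)** *The series (5) converges absolutely, and $\Pi_t^\varepsilon(H)\to\Upsilon_t(H)$ as $\varepsilon\to0$, in mean square and hence in probability.*

**(b)** *The coagulation equation holds:*
$$\begin{aligned}\Upsilon_t(H)=\Upsilon_0(H)+\frac12\int_0^t\!ds\int\! d\omega\iint\Upsilon_s(d\lambda_1)\Upsilon_s(d\lambda_2)&\sum_{i\in\lambda_1,\,j\in\lambda_2}\delta\big(x_i(s)-x_j(s)\big)\,b(c)\\ &\times\big[H(\lambda_1\wedge\lambda_2)-H(\lambda_1)-H(\lambda_2)\big].\end{aligned}\tag{6}$$

In (6), $\lambda_1=(y,\sigma_1)$, and $c=(i,j,s,\omega)$ is a contact for $(\sigma_1^0,\sigma_2^0)$. The Dirac mass replaces integration over the root of $\lambda_2$ by evaluation at $\lambda_2=(y+y^0(c),\sigma_2)$. The merged cluster is $\lambda_1\wedge\lambda_2=(y,(\sigma_1,\sigma_2,c))$. Since $y$ is still integrated, changing the density of $\Upsilon_s$ on a null set has no effect. So no regularity is needed to interpret (6).

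## 3. Collision coordinates and an a priori bound

Given $(G,G')$, let $S(y)$ be the first time at which $G$ and $G'+y$ touch. For a contact $c=(i,j,s,\omega)$, set $\chi^\varepsilon(c)=0$ if $S(y^\varepsilon(c))<s$. Otherwise let $1/\chi^\varepsilon(c)$ be the number of pairs through which $G$ and $G'+y^\varepsilon(c)$ touch at time $s$. Set $\chi^0=1$.

**Lemma 1 (collision cylinder).** *For $\varepsilon>0$ and $\phi\ge0$,*
$$\mu\int_{0<S(y)\le t}\phi(y)\,dy=\int_{s\le t}\phi(y^\varepsilon(c))\,\chi^\varepsilon(c)\,b(c)\,dc.$$

*Proof.* The map $(s,\omega)\mapsto y^\varepsilon(c)$ has Jacobian $\mu^{-1}|(v_i-v_j)\cdot\omega|$. At a first touching the distance is not increasing. So, apart from the finitely many times at which a velocity jumps, this Jacobian equals $b/\mu$ wherever $\chi^\varepsilon>0$. The sum of $\chi^\varepsilon$ over the preimages of $y$ with $s\le t$ is $\mathbf 1\{0<S(y)\le t\}$. Apply the area formula. ∎

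We now realize histories with spheres of diameter $\varepsilon>0$. In size one, put $\sigma^\varepsilon=\sigma^0$ and $J^\varepsilon=1$. For $\sigma=(\sigma_1,\sigma_2,c)$, compute $y^\varepsilon,\chi^\varepsilon,b$ for the pair $(\sigma_1^\varepsilon,\sigma_2^\varepsilon)$. Let $\sigma^\varepsilon$ be the true hard-sphere motion, recollisions included, with the same initial configuration as $\sigma_1^\varepsilon\cup(\sigma_2^\varepsilon+y^\varepsilon(c))$. Put
$$J^\varepsilon(\sigma)=J^\varepsilon(\sigma_1)J^\varepsilon(\sigma_2)\,\chi^\varepsilon(c)\,b(c).$$
If a configuration in this construction is not regular, then $J^\varepsilon(\sigma)$ and every integrand involving $\sigma^\varepsilon$ are taken to be zero.

Write $\lambda^\varepsilon=\sigma^\varepsilon+y$ and $J^0=J$. The initial velocities do not depend on $\varepsilon$, so neither do $w(\sigma)$ and $\bar F(\sigma)$. Conservation of energy gives
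$$J^\varepsilon(\sigma)\le(4w(\sigma)/\beta)^{(|\sigma|-1)/2}.\tag{7}$$

**Lemma 2.** *For $\varepsilon>0$ and $\phi\ge0$,*
$$\int\mathbf 1\{Z\text{ is a single }t\text{-cluster}\}\,\mu^{|Z|}\phi(Z)\,dZ=\mu\int_{\Xi_t}\phi(\lambda^\varepsilon)J^\varepsilon(\sigma)\,d\lambda .$$
*Moreover, if $J^\varepsilon(\sigma)>0$, the collision graph of $\sigma^\varepsilon$ becomes connected at time $\tau(\sigma)$.*

*Proof.* We use induction on the number of particles. One particle is trivial. Just before the collision graph of a larger $Z$ becomes connected, it has exactly two components $A,B$. Up to null sets, the pairs that arise are exactly those whose isolated motions first touch at a time $s\le t$, after each has become connected.

By (2), the integral over $Z$ is half the integral over such ordered pairs. By induction, write $A=\sigma_1^\varepsilon+y$ and $B=\sigma_2^\varepsilon+y+y'$. The measure becomes
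$$\tfrac12\,\mu^2J^\varepsilon(\sigma_1)J^\varepsilon(\sigma_2)\,dy\,dy'\,d\sigma_1\,d\sigma_2.$$
Applying Lemma 1 to $y'$ gives both assertions. ∎

**Lemma 3.** *For all $\varepsilon\ge0$,*
$$\int_{\Sigma_T}w\,e^{2\theta w}\,\bar F J^\varepsilon\,d\sigma\le M.\tag{8}$$

*Proof.* Fix $n$. Put $e_s=e^{(3\theta-\kappa Ms)w}$ and
$$A_k(t)=\int_{\Sigma_t,\ |\sigma|\le n}w^ke_t\,\bar FJ^\varepsilon\,d\sigma\qquad(k=1,2).$$
These functions are bounded on $[0,T]$, by (7) and because $\bar F=\mathrm{const}^{|\sigma|}e^{-w/2}$. Insert into $A_1(t)$ the identity
$$e_t=e_{\tau(\sigma)}-\kappa M\int_{\tau(\sigma)}^twe_s\,ds.$$
The last term contributes $-\kappa M\int_0^tA_2$. In the first term, histories of size one contribute $M$. For larger histories $w=w_1+w_2$, while $e_s$ and $\bar F$ factorize. By (1), they contribute at most
$$\frac12\int_0^t\!ds\iint(w_1+w_2)\,\kappa w_1w_2\prod_{a=1,2}(e_s\bar FJ^\varepsilon)(\sigma_a)\,d\sigma_a=\kappa\int_0^tA_1A_2\,ds,$$
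where $\sigma_a\in\Sigma_s$ and $|\sigma_a|\le n$. Therefore
$$A_1(t)-M\le\kappa\int_0^tA_2(s)\,(A_1(s)-M)\,ds.$$
Gronwall's lemma gives $A_1\le M$. Take $t=T$ and let $n\to\infty$. ∎

An *attachment* to a family $G$ is a pair $\gamma=(\sigma,c)$, where $c$ is a contact for $(G,\sigma^0)$. Let $\Gamma_t$ be the set of attachments with $\tau(\sigma)\le t$ and $s\le t$, with measure $d\gamma=d\sigma\,dc$. It depends on $G$ only through the index set of $G$. Computing $y^\varepsilon,\chi^\varepsilon,b$ for $(G,\sigma^\varepsilon)$, put
$$\gamma^\varepsilon=\sigma^\varepsilon+y^\varepsilon(c),\qquad q^\varepsilon(\gamma)=F(\gamma^\varepsilon)J^\varepsilon(\sigma)\chi^\varepsilon(c)b(c).\tag{9}$$
Thus $q^0d\gamma$ is the measure in (4). By (1) and (8), for all $\varepsilon\ge0$,
$$\int_{\Gamma_t}e^{2\theta w(\sigma)}q^\varepsilon(\gamma)\,d\gamma\le\kappa MT\,w(G)=\theta\,w(G).\tag{10}$$

**The series (5).** Let $p^{(n)}$ be its sum over trees of height at most $n$, and let $\bar p^{(n)}$ be the same sum without signs. Deleting the root of a tree leaves an unordered set of rooted trees. Hence $p^{(0)}=\bar p^{(0)}=1$ and
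$$\bar p^{(n+1)}=\exp(K_t\bar p^{(n)}),\qquad p^{(n+1)}=\exp(-K_tp^{(n)}).$$
By (10) and induction, $\bar p^{(n)}\le e^{\theta w}$. So (5) converges absolutely and $p^{(n)}\to p_t$. Since $0\le p^{(n)}\le1$, dominated convergence gives
$$p_t(\lambda)=u(\lambda^0),\qquad\text{where } u(G):=\exp\big(-K_tp_t(G)\big)\in(0,1].\tag{11}$$
Because (4) is a sum over the paths of $G$, we have $u(G\cup G')=u(G)u(G')$.

## 4. There are no accidental meetings

Call a family *simple* if any two of its paths meet only finitely often.

**Lemma 4.** *Let $G$ be simple.*

1. *For almost every attachment $\gamma$, the only meeting of $G$ and $\gamma^0$ is the prescribed one, of $i$ and $j$ at time $s$.*
2. *For almost every pair of attachments, $\gamma_1^0$ and $\gamma_2^0$ never meet.*
3. *For almost every $\sigma$ with $J(\sigma)>0$, the paths of $\sigma^0$ meet only at their prescribed collisions.*

*Proof.* We first show that, for any fixed family $G'$ and almost every $\gamma$, the family $\gamma^0$ does not meet $G'$ at any time $r\ne s$.

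Add a vector $\eta\in\mathbb R^d$ to all initial velocities of $\sigma$. This preserves $d\gamma$. By Galilean invariance, it replaces each path $x_l(r)$ of $\gamma^0$ by $x_l(r)+(r-s)\eta$. After lifting paths to $\mathbb R^d$, a meeting with a path $x_k$ of $G'$ at a time $r\neq s$ forces
$$\eta=\frac{x_k(r)-x_l(r)+\zeta}{r-s},\qquad\zeta\in\mathbb Z^d.$$
These $\eta$ lie on countably many locally Lipschitz curves, which form a null set because $d\ge2$. Fubini's theorem proves the claim.

(1) By the claim with $G'=G$, only the time $s$ remains. A meeting at that time of $k\in G$ and $l\in\gamma^0$, with $(k,l)\ne(i,j)$, means that
$$x_k(s)-x_i(s)=x_l(s)-x_j(s),$$
where the right side can be computed in $\sigma^0$. It suffices to show that, for almost every $\sigma$, this equation has finitely many solutions $s$.

If $l=j$, this holds because $G$ is simple. Suppose $l\ne j$, and fix the collision times and angles of $\sigma$. Scattering is an orthogonal map of the velocities, so each value of $v_l-v_j$ is a surjective linear function of the initial velocities. Almost everywhere it therefore avoids the finitely many values of $v_k-v_i$. The difference of the two sides is then piecewise affine with nonzero slopes, and has finitely many zeros.

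(2) By the claim with $G'=\gamma_1^0$, a meeting can occur only at the contact time of $\gamma_2$. By symmetry, it can occur only at that of $\gamma_1$. These two times differ almost everywhere.

(3) Let $\sigma=(\sigma_1,\sigma_2,c)$ and use induction. By (1) with $G=\sigma_1^0$, the family $\sigma_1^0\cup(\sigma_2^0+y^0(c))$ has only prescribed meetings. The last scattering changes only the paths $i,j$ after time $s$. So consider a pair $k,l$ that includes $i$ or $j$. Its relative velocity after time $s$ is
$$v_k-v_l+\alpha\,((v_i-v_j)\cdot\omega)\,\omega,\qquad\alpha\in\{\pm1,\pm2\}.$$
As $\omega$ runs over the hemisphere $\{b>0\}$, this vector moves injectively on a sphere. A later meeting requires it to be a multiple of $x_l(s)-x_k(s)+\zeta$ for some $\zeta\in\mathbb Z^d$, and these vectors do not depend on $\omega$. A line meets a sphere at most twice, so only countably many $\omega$ are excluded. ∎

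A *ghost* is a collection of families $G^\varepsilon$, indexed by all small $\varepsilon\ge0$, such that $G^0$ is simple and
$$x_i^\varepsilon(s)=x_i^0(s)+\varepsilon\xi_i$$
for fixed vectors $\xi_i\in\mathbb R^d$. For a ghost, we compute (9) with $G=G^\varepsilon$.

**Lemma 5.** *Fix a ghost and a test function $H$.*

1. *For almost every $\sigma$, we have $J^\varepsilon(\sigma)=J(\sigma)$ for small $\varepsilon$. If also $J(\sigma)>0$, then $\sigma^\varepsilon$ is a ghost, and hence so are the corresponding $\lambda^\varepsilon$ and $\gamma^\varepsilon$.*
2. *$q^\varepsilon\to q^0$ in $L^1(\Gamma_t)$, and $\psi^\varepsilon(\lambda):=(HF)(\lambda^\varepsilon)J^\varepsilon(\sigma)$ converges to $\psi^0$ in $L^1(\Xi_t)$.*

*Proof.* We make two observations about paths translated by $O(\varepsilon)$, for small $\varepsilon$.

First, if two paths never meet, their translates do not touch, by compactness.

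Second, suppose they meet only at time $s$, with incoming velocities satisfying $(v_i-v_j)\cdot\omega>0$, and that their translates satisfy $x_j^\varepsilon(s)-x_i^\varepsilon(s)=\varepsilon\omega$. For $r$ near $s$, the relative position is
$$\varepsilon\omega+(r-s)(v_j(r)-v_i(r)).$$
The second term has a positive $\omega$-component for $r<s$, and also for $r>s$ if the pair scatters. Away from $s$, compactness applies. So the translates do not touch before $s$, nor after $s$ if they scatter.

(1) Use induction. If $J(\sigma_1)J(\sigma_2)=0$, then $J^\varepsilon(\sigma)=0$ for small $\varepsilon$. Otherwise $\sigma_1^\varepsilon,\sigma_2^\varepsilon$ are ghosts, so $b$ does not depend on $\varepsilon$, and we may assume $b>0$.

Translate the paths of $\sigma^0$ so that they start at the initial positions of $\sigma_1^\varepsilon\cup(\sigma_2^\varepsilon+y^\varepsilon(c))$. These translations are linear in $\varepsilon$. Each prescribed collision, with angle $\omega$, now occurs at relative position $\varepsilon\omega$. By Lemma 4(3) and the two observations, there is no other touching. The collision times are almost everywhere distinct. So the translated family is a regular hard-sphere motion. It therefore equals $\sigma^\varepsilon$, and $\chi^\varepsilon(c)=1$.

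(2) By Lemma 4(1) and the two observations, almost every attachment with $Jb>0$ has $\chi^\varepsilon=1$ for small $\varepsilon$. Together with (1) and the continuity of $f^0$ and $H$, this gives both convergences almost everywhere.

On $\{|\sigma|\le n\}$, dominated convergence applies by (7) and $F\le\bar F$. Since $w\ge|\sigma|$, the integrals over $\{|\sigma|>n\}$ tend to zero as $n\to\infty$, uniformly in $\varepsilon$, by (8) and (10). ∎

## 5. The avoidance probability

Fix $t\le T$. For a deterministic family $G$, which has no effect on the gas, let
$$U^\varepsilon(G)=\mathbb P\big(\text{the gas does not touch }G\text{ during }[0,t]\big).$$
Let $V^\varepsilon(G_1,\dots,G_m)$ equal $U^\varepsilon(G_1\cup\dots\cup G_m)$ if no two of the $G_a$ touch during $[0,t]$, and zero otherwise.

**Lemma 6 (insertion).** *For $\phi\ge0$, summing over ordered $m$-tuples of distinct $t$-clusters,*
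$$\mathbb E\sum_{C_1,\dots,C_m}\phi(C_1,\dots,C_m)=\mu^m\int_{\Xi_t^m}(\phi V^\varepsilon)(\lambda_1^\varepsilon,\dots,\lambda_m^\varepsilon)\prod_aF(\lambda_a^\varepsilon)J^\varepsilon(\sigma_a)\,d\lambda_a.\tag{12}$$

*Proof.* Let $C_1,\dots,C_m$ be disjoint subsets of $Z$, and let $Z'$ be the rest. Up to null sets, $Z$ lies in $\mathcal D$ and has the $C_a$ among its $t$-clusters exactly when:

- $Z'\in\mathcal D$, and each $C_a$ in isolation is a single $t$-cluster;
- no two of the isolated motions $C_1,\dots,C_m,Z'$ touch during $[0,t]$.

By (2), we may integrate over these $m+1$ configurations separately. The weight $\mu^{|Z|}F(Z)$ factorizes. The integral over $Z'$, divided by $\mathcal Z$, is $V^\varepsilon(C_1,\dots,C_m)$. Apply Lemma 2 to each $C_a$. ∎

**Proposition 7.** *For every ghost, $U^\varepsilon(G^\varepsilon)\to u(G^0)$.*

*Proof.* Define
$$\Delta(G)=\limsup_{\varepsilon\to0}|U^\varepsilon(G^\varepsilon)-u(G^0)|,\qquad D=\sup_{\text{ghosts}}e^{-2\theta w(G)}\Delta(G).$$
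Both $U^\varepsilon$ and $u$ take values in $[0,1]$, so $D\le1$. We show that $D\le D/4$.

Fix a ghost. Let $N$ be the number of $t$-clusters whose first touching time with $G^\varepsilon$ lies in $(0,t]$. By (12) with $t=0$ and $m=1$, the initial density of spheres is at most $\mu f^0$. So the gas touches $G^\varepsilon$ at time $0$ with probability $O(\mu\varepsilon^d)=O(\varepsilon)$, and $U^\varepsilon(G^\varepsilon)=\mathbb P(N=0)+O(\varepsilon)$.

For fixed $\varepsilon$ the variable $N$ is bounded, and
$$\mathbf 1_{N=0}=\sum_{m\ge0}\frac{(-1)^m}{m!}N(N-1)\cdots(N-m+1).$$
Take expectations using (12), and apply Lemma 1 to each of the $m$ roots. This gives
$$U^\varepsilon(G^\varepsilon)=O(\varepsilon)+1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_{\Gamma_t^m}V^\varepsilon(\gamma_1^\varepsilon,\dots,\gamma_m^\varepsilon)\prod_aq^\varepsilon(\gamma_a)\,d\gamma_a.\tag{13}$$
Expanding the exponential in (11), and using that $u$ is multiplicative, gives
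$$u(G^0)=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_{\Gamma_t^m}u(\gamma_1^0\cup\dots\cup\gamma_m^0)\prod_aq^0(\gamma_a)\,d\gamma_a.\tag{14}$$

By (10), replacing $q^\varepsilon$ by $q^0$ in (13) costs at most $e^{\theta w(G)}\|q^\varepsilon-q^0\|_{L^1}$. This tends to zero by Lemma 5.

For almost every tuple with $\prod_aq^0(\gamma_a)>0$, the $\gamma_a^\varepsilon$ are ghosts by Lemma 5, and their limits never meet each other by Lemma 4(2). Their union is therefore a ghost, and they do not touch each other for small $\varepsilon$. By the definition of $D$,
$$\limsup_{\varepsilon\to0}\big|V^\varepsilon(\gamma_1^\varepsilon,\dots,\gamma_m^\varepsilon)-u(\gamma_1^0\cup\dots\cup\gamma_m^0)\big|\le D\prod_ae^{2\theta w(\sigma_a)}.$$

Subtract (14) from (13). The differences just displayed are bounded by $1$, and the measure $\sum_m(q^0d\gamma)^{\otimes m}/m!$ is finite. So the reverse Fatou lemma applies along any sequence $\varepsilon\to0$. With (10), it yields
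$$\Delta(G)\le D\sum_{m\ge1}\frac{(\theta w(G))^m}{m!}=D\big(e^{\theta w(G)}-1\big)\le\frac D4\,e^{2\theta w(G)},$$
because $x-1\le x^2/4$. Hence $D\le D/4$, and $D=0$. ∎

## 6. Proof of the theorem

**(a)** Absolute convergence was proved in Section 3. We may assume that $H$ is real. By (12),
$$\mathbb E\,\Pi_t^\varepsilon(H)=\int_{\Xi_t}\psi^\varepsilon(\lambda)\,U^\varepsilon(\lambda^\varepsilon)\,d\lambda,$$
$$\mathbb E\big[\Pi_t^\varepsilon(H)^2\big]=\frac1\mu\,\mathbb E\,\Pi_t^\varepsilon(H^2)+\iint_{\Xi_t^2}\psi^\varepsilon(\lambda_1)\psi^\varepsilon(\lambda_2)\,V^\varepsilon(\lambda_1^\varepsilon,\lambda_2^\varepsilon)\,d\lambda_1d\lambda_2.$$
The term containing $H^2$ is at most $C_H^2M/\mu$, by (12) and (8).

For almost every pair, $\lambda_1^0$ and $\lambda_2^0$ never meet, since the exceptional roots of $\lambda_2$ lie on finitely many Lipschitz curves. Lemma 5(1), Proposition 7 and (11) therefore give
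$$U^\varepsilon(\lambda^\varepsilon)\to p_t(\lambda),\qquad V^\varepsilon(\lambda_1^\varepsilon,\lambda_2^\varepsilon)\to p_t(\lambda_1)p_t(\lambda_2)$$
almost everywhere on the set where the weights $J$ are positive. These factors are bounded by $1$, and $\psi^\varepsilon\to HFJ$ in $L^1$. So the two moments tend to $\Upsilon_t(H)$ and $\Upsilon_t(H)^2$. This proves (a).

**(b)** Write $\rho_t=p_tFJ$. For $s\le t$ define, using the paths of $\sigma^0$,
$$R_t(s,x,v)=\kappa_0\int_{\Sigma_t}\sum_j|v-v_j(s)|\,\rho_t(x-x_j(s),\sigma)\,d\sigma .$$
By (1) and (8), $R_t\le\kappa Mw(v)$. Integrating out $\omega$ in (4) gives
$$K_tp_t(G)=\sum_i\int_0^tR_t(s,x_i(s),v_i(s))\,ds.$$

We claim that this rate does not depend on $t$. For $\varphi\in C(\mathbb T)$,
$$\int\varphi(x)R_t(s,x,v)\,dx=\Upsilon_t(H_\varphi),\qquad H_\varphi=\kappa_0\sum_j\varphi(x_j(s))\,|v-v_j(s)|.\tag{15}$$
Now $\Pi_t^\varepsilon(H_\varphi)=\Pi_s^\varepsilon(H_\varphi)$, since both are the same sum over all spheres at time $s$. By (a), $\Upsilon_t(H_\varphi)=\Upsilon_s(H_\varphi)$. Thus, for every $s$ and $v$,
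$$R_t(s,x,v)=R_s(s,x,v)=:R(s,x,v)\quad\text{for almost every }x.$$
By (11) and Fubini's theorem in the root variable, $p_t$ agrees almost everywhere with
$$\tilde p_t(\lambda)=\exp\Big(-\int_0^tL_s(\lambda)\,ds\Big),\qquad L_s(\lambda)=\sum_{i\in\lambda}R(s,x_i(s),v_i(s)).\tag{16}$$

We may therefore use $\tilde p_tFJ$ as the density of $\Upsilon_t$. With $\tau=\tau(\sigma)\le t$,
$$\tilde p_t(\lambda)=\tilde p_\tau(\lambda)-\int_\tau^tL_s(\lambda)\,\tilde p_s(\lambda)\,ds.$$
Multiply by $HFJ$ and integrate over $\Xi_t$. The left side becomes $\Upsilon_t(H)$. The right side has three parts.

- In the first term, clusters of size one give $\Upsilon_0(H)$.
- A larger cluster is $\lambda_1\wedge\lambda_2$, merged at time $s=\tau$. Here $d\lambda=\frac12dy\,d\sigma_1d\sigma_2\,dc$ and
$$(\tilde p_sFJ)(\lambda_1\wedge\lambda_2)=(\tilde p_sFJ)(\lambda_1)\,(\tilde p_sFJ)(\lambda_2)\,b(c).$$
So these clusters give the term of (6) containing $H(\lambda_1\wedge\lambda_2)$.
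- The last term gives $-\int_0^t\Upsilon_s(HL_s)\,ds$. By the definition of $R_s(s,\cdot,\cdot)$, this is the integral term of (6) with the bracket replaced by $-2H(\lambda_1)$. Exchanging the two clusters and replacing $\omega$ by $-\omega$ shows that the bracket may equally be $-H(\lambda_1)-H(\lambda_2)$.

All these integrals converge absolutely, by (1) and (8). This proves (6). ∎

## 7. Lanford's theorem

The other theorem of [1], Theorem I.1, now follows. Define $f_t$ by
$$\int hf_t=\Upsilon_t\Big(\sum_jh(x_j(t),v_j(t))\Big).$$

**Corollary.** *For $t\le T$ and bounded continuous $h$, the sum $\mu^{-1}\sum_ih(x_i(t),v_i(t))$ over the gas converges in probability to $\int hf_t$. The function $f$ is a mild solution of the Boltzmann equation with datum $f^0$. It is the only nonnegative one for which $\int we^{aw}f_t(x,v)\,dv$ is bounded in $(t,x)$ for some $a>0$.*

*Proof.* The convergence is a case of part (a). The measure $f_t$ has a density, because $x_j(t)$ is a translate of the root and the velocities at time $t$ are an orthogonal image of the initial ones. By (8), $\int we^{2\theta w}f_t(x,v)\,dv\le M$.

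Apply (6) to $H=\sum_jh(x_j(t),v_j(t))$, and put $h_s(x,v)=h(x+(t-s)v,v)$. Clusters formed by time $s$ move freely afterwards, so only the two colliding particles contribute to the bracket. We obtain
$$\begin{aligned}\int hf_t=\int h_0f^0+\frac12\int_0^t\!\!\int&\big[h_s(x,v')+h_s(x,v_*')-h_s(x,v)-h_s(x,v_*)\big]\\&\times f_s(x,v)f_s(x,v_*)\,((v-v_*)\cdot\omega)_+\,d\omega\,dv\,dv_*\,dx\,ds.\end{aligned}\tag{17}$$
This is Duhamel's formula for the Boltzmann equation, tested against $h$.

For uniqueness, let $f,\hat f$ be two solutions with $\int we^{aw}(f+\hat f)\,dv\le A$. Put
$$W(t,\alpha)=\int e^{\alpha w}|f_t-\hat f_t|\,dx\,dv.$$
As an identity of measures, (17) extends to measurable $h$ with $|h|\le e^{\alpha w}$, for $0\le\alpha\le a$. Its bracket is then at most $4e^{\alpha(w(v)+w(v_*))}$ in absolute value. Subtract the two equations, and use (1) and $w\le e^{\eta w}/\eta$. For $\eta>0$ with $\alpha+\eta\le a$, this gives
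$$W(t,\alpha)\le\frac{2\kappa A}{\eta}\int_0^tW(s,\alpha+\eta)\,ds.$$
Iterating $n$ times with $\eta=a/n$ yields $W(t,0)\le A\,(2e\kappa At/a)^n$. So $f_t=\hat f_t$ for $t<a/(2e\kappa A)$. Repeating the argument on successive intervals covers $[0,T]$. ∎

Finally, (15) shows that $R(s,x,v)=\kappa_0\int|v-v_*|f_s(x,v_*)\,dv_*$ is Boltzmann's collision frequency. Thus (16) sums the alternating series (5) to the positive formula predicted in [4].

## References

1. T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, *Cluster expansion for a dilute hard sphere gas dynamics*, J. Math. Phys. 63 (2022); arXiv:2205.04110.
2. O. E. Lanford III, *Time evolution of large classical systems*, Lecture Notes in Physics 38, Springer, 1975, 1–111.
3. I. Gallagher, L. Saint-Raymond, B. Texier, *From Newton to Boltzmann: hard spheres and short-range potentials*, EMS, 2014; arXiv:1208.5753.
4. R. I. A. Patterson, S. Simonella, W. Wagner, *Kinetic theory of cluster dynamics*, Physica D 335 (2016); arXiv:1601.05838.
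5. D. Heydecker, R. I. A. Patterson, *Bilinear coagulation equations*, arXiv:1902.07686.
6. Y. Deng, Z. Hani, X. Ma, *Long time derivation of the Boltzmann equation from hard sphere dynamics*, arXiv:2408.07818.
7. C. Qi, *Boltzmann equation and hard sphere gas with singular initial data: well-posedness, kinetic limit, and weak stability*, arXiv:2610.31570.
8. T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, *Derivation of the Boltzmann equation from hard-sphere dynamics (after Y. Deng, Z. Hani, and X. Ma)*, Séminaire Bourbaki, no. 1247 (2026); arXiv:2602.04407.
9. T. Bodineau, I. Gallagher, L. Saint-Raymond, S. Simonella, *Long-time correlations for a hard-sphere gas at equilibrium*, arXiv:2012.03813.
10. R. K. Alexander, *The infinite hard-sphere system*, Ph.D. thesis, University of California, Berkeley, 1975.
11. X. X. Nguyen, H. Zessin, *Integral and differential characterizations of the Gibbs process*, Math. Nachr. 88 (1979).
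12. D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969, Ch. 4.
13. R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986).
14. S. Jansen, *Cluster expansions for Gibbs point processes*, arXiv:1807.10725.
15. S. Ukai, *The Boltzmann–Grad limit and Cauchy–Kovalevskaya theorem*, Japan J. Indust. Appl. Math. 18 (2001).
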